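\documentclass[prl,twocolumn,amsmath]{revtex4-2}

\begin{document}

\title{Exact Results for the Dense 1D Kondo Lattice away from the Toulouse Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 1D Kondo lattice with free conduction electrons has a known solution at one value of the longitudinal exchange. We obtain its low-energy spectrum over a finite interval of this coupling, in the dense limit at incommensurate filling. The impurities take on the wave functions of an XXZ chain and form a heavy band of spin-1/2 kinks and their bound states. We find the dispersions, the exponent of the spin gap, and the ratio of the gap to the binding energy. The Toulouse line is singular: the spin gap on it is parametrically larger than on either side.
\end{abstract}

\maketitle

In this paper we determine the low-energy spectrum of a one dimensional electron gas coupled to a dense lattice of Kondo spins, for a {\it finite range} of the longitudinal exchange $J_\parallel$. Zachar, Kivelson and Emery (ZKE) \cite{zke} solved this problem on the Toulouse line $J_\parallel=\pi v$, where $v$ is the Fermi velocity. They found a hidden order and a spin gap $\Delta_s\sim\Gamma(c/c^*)^{2/3}$. Here $\Gamma$ is the single impurity Kondo scale, $c$ is the concentration, and $c^*$ is the concentration at which the Kondo clouds overlap. Let $s=1-J_\parallel/\pi v$. For $0<|s|<\sqrt2-1$ and $c/c^*\to\infty$ we find: 1) The hidden order and a spin gap persist. At short distances the impurities have the $\tau^z$ correlations of an XXZ chain, although there is no direct exchange between them. 2) The kinks of the hidden order carry spin 1/2 and have the dispersion
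\begin{equation}
E(k)=\frac{\Delta}{\cos kb},\qquad \Delta=w\cot\frac{\pi\nu}{2},
\label{main}
\end{equation}
where $\nu=|s|/(1-|s|)$, $b$ is the impurity spacing, and $w$ is the energy gained by adding one impurity to the lattice. Their bound states are given by Eq.~(\ref{bound}). 3) The spin gap scales as
\begin{equation}
\Delta\sim\Gamma\,(c/c^*)^{(1-|s|)/(3+|s|)}.
\label{scaling}
\end{equation}
4) As $s\to0$ this exponent tends to 1/3, not 2/3. The ZKE law is confined to the shrinking window $|s|\lesssim(c^*/c)^{1/3}$.

Cox and Zawadowski \cite{cz} raised the question of how generic the ZKE gap is. It has since been studied in mean field theory \cite{zachar} and by Coulomb gas scaling \cite{novais}; we compare with both below. Bortolin {\it et al.} \cite{bortolin} found two free-fermion points, each of which requires interacting electrons. Integrable variants of the Kondo lattice have different Hamiltonians \cite{variants}, and an emergent spinon dispersion has been obtained in a large-$N$ theory \cite{ge}. We know of no previous solution for free electrons with $s\neq0$.

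The impurities are spins 1/2, $\boldsymbol\tau_j$, at $x_j=jb$. Their concentration is $c=a/b$, where $a$ is the electronic cutoff. Like ZKE, we keep only forward scattering at incommensurate filling. The charge then decouples, and the spin sector is
\begin{align}
H={}&H_0+\frac{\beta J_\parallel}{\pi}\sum_j\tau^z_j\,\partial_x\phi(x_j)\nonumber\\
&+h\sum_j\big[\tau_j^+e^{-i\beta\theta(x_j)}+{\rm H.c.}\big]\cos\beta\phi(x_j),\\
H_0={}&\frac v2\int dx\,\big[K(\partial_x\theta)^2+K^{-1}(\partial_x\phi)^2\big].
\end{align}
Here $\beta=\sqrt{2\pi}$, $h=J_\perp/\pi a$, and $[\phi(x),\theta(y)]=\frac i2\,{\rm sgn}(y-x)$. Free electrons have $K=1$. We allow any $K$ and set $s=1-KJ_\parallel/\pi v$. The fields at $x_j$ are averaged over an even form factor of width $a$, and different form factors do not overlap. The dense limit is reached by taking $J_\perp\to0$ at fixed $a$, $b$ and $s$.

{\bf String form of the Kondo lattice: }
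The ZKE transformation, followed by a $\pi$ rotation about $z$ of every second spin, gives
\begin{equation}
H=H_0-\sum_j\Big[\frac{s\beta v}{K}\tau_j^z\partial_x\phi(x_j)+2h\,\tau^x_j\cos\beta\phi(x_j)\Big].
\label{zkeform}
\end{equation}
In this basis the hidden order parameter is $\tau^x$, and the conserved spin is $\beta^{-1}\int\partial_x\phi$. A $\pi$ rotation of the impurities about $x$ reverses $s$, so we take $s>0$ from now on.

We remove the first term in the bracket with $U=\exp[is\beta\sum_j\tau^z_j\theta(x_j)]$, for which
\begin{align*}
U^\dagger\tau_j^+U&=\tau_j^+e^{-is\beta\theta(x_j)},\\
U^\dagger\beta\phi(x_j)U&=\beta\phi(x_j)+\chi_j,\\
\chi_j&\equiv\pi s\sum_{k\ne j}{\rm sgn}(j-k)\,\tau^z_k .
\end{align*}
The shift of $H_0$ cancels that term and leaves a constant, because $(\tau^z_j)^2=1/4$. Therefore
\begin{equation}
H=H_0-\frac h2\sum_{j,\pm}\big[O^\pm(x_j)\,\mu_j^\pm+{\rm H.c.}\big],
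\label{string}
\end{equation}
with
\begin{equation}
O^\pm=e^{i\beta(-s\theta\pm\phi)},\qquad \mu_j^\pm=\tau_j^+e^{\pm i\chi_j}.
\end{equation}
A form of this kind also appears in Ref.~\cite{bortolin}. The conserved spin becomes
\begin{equation}
S^z=\beta^{-1}\int dx\,\partial_x\phi+s\sum_j\tau^z_j.
\label{spin}
\end{equation}
The operators $O^\pm$ have dimension $d=(K+s^2/K)/2$. Thus $\Gamma=(v/a)(ha/v)^{1/(1-d)}$ and $c/c^*=v/\Gamma b$.

At $h=0$ all $\tau^z$ configurations are exactly degenerate. A mean field decoupling of Eq.~(\ref{zkeform}) misses this and favors polarized impurities. That approximation led Zachar \cite{zachar} to propose a transition to a gapless phase at $|s|\propto J_\perp^{1/2}$. We find no such transition in the present model.

{\bf A hidden spin chain: }
To resolve the degeneracy, consider
\begin{equation}
H_X=-\sum_j\big[\tau^x_j\tau^x_{j+1}+\tau^y_j\tau^y_{j+1}+\cos(\pi s)\,\tau^z_j\tau^z_{j+1}\big].
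\label{xxz}
\end{equation}
This operator is not part of $H$. We use it only to choose a basis.

Let $B_j^\pm$ be the bracket in Eq.~(\ref{xxz}) plus $\pm\frac i2\sin(\pi s)(\tau^z_j-\tau^z_{j+1})$. The added terms cancel in the sum over $j$, except at the ends. Since $B_j^\pm$ conserves $\tau^z_j+\tau^z_{j+1}$, it commutes with $\mu^\pm_k$ for $k\neq j,j+1$.

It also commutes with $\mu_j^\pm+\mu_{j+1}^\pm$. To see this, put $q=e^{\pm i\pi s}$ and omit the factor from the other sites. The sum maps $|{\downarrow\downarrow}\rangle$ to $q^{1/2}|{\uparrow\downarrow}\rangle+q^{-1/2}|{\downarrow\uparrow}\rangle$, and it maps $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$ to $q^{1/2}|{\uparrow\uparrow}\rangle$ and $q^{-1/2}|{\uparrow\uparrow}\rangle$. The vector $(q^{1/2},q^{-1/2})$ is both a left and a right eigenvector of $B_j^\pm$ with eigenvalue $\frac14\cos\pi s$. This is also the eigenvalue on parallel spins, so the two operators commute.

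With $I_j^\pm=[B_j^\pm,\mu_j^\pm]$ we thus have $[H_X,\mu_j^\pm]=I^\pm_{j-1}-I^\pm_j$. Apart from end terms,
\begin{equation}
[H_X,H]=-\frac h2\sum_{j,\pm}\big[O^\pm(x_{j+1})-O^\pm(x_j)\big]I_j^\pm-{\rm H.c.}
\label{comm}
\end{equation}
Only {\it gradients} of the electron fields appear.

The sums $\sum_j\mu_j^\pm$ and their adjoints are the four generators of the known quantum affine symmetry of the XXZ chain \cite{qgroup}. They commute with its $R$ matrix, so a relation like Eq.~(\ref{comm}) holds for each of its local conserved charges. Quantum groups are also familiar from the single impurity problem \cite{fls}. Here they imply that the Bethe quantum numbers of $H_X$ are conserved by the Kondo lattice when the electron fields vary slowly.

{\bf Dense limit: }
We begin with the sector made of the ground state of $H_X$ and its long-wavelength excitations. We show later that this sector is the lowest.

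{\it Long wavelengths -}
The chain (\ref{xxz}) is a Luttinger liquid with parameter $K_X=1/2s$ \cite{lp}. The operator $\tau^+\propto e^{i\psi}$ has dimension $1/4K_X=s/2$, and the string $e^{i\chi}$ has dimension $K_Xs^2=s/2$. The commutator
\begin{equation}
[\chi(x),\psi(y)]=i\pi s\,{\rm sgn}(y-x)
\end{equation}
gives their product a conformal spin of magnitude $s$, equal to its dimension. Hence $\mu^\pm_j\simeq A\,V_\pm(j)$, where $A$ is a number and $V_\pm\propto e^{i(\psi\pm\chi)}$ are purely {\it chiral} fields of weight $s$ and opposite chirality. Equation (\ref{string}) becomes
\begin{equation}
H=H_0-\sum_\pm g_\pm\int dx\,\cos\Phi_\pm ,
\label{eff}
\end{equation}
with $\Phi_\pm=\Theta\pm X$, $\Theta=\psi-s\beta\theta$ and $X=\chi+\beta\phi$. For normalized cosines, the couplings and the dimension are
\begin{equation}
g_\pm=g=Aha^dn^{1-s},\quad D=d+s=\frac{(K+s)^2}{2K},
\label{gD}
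\end{equation}
where $n=1/b$. The scaling equation of Ref.~\cite{novais} assigns the spin flip the dimension $d$ alone. The extra $s$ comes from the quantum fluctuations of the impurities.

The impurity and electron contributions to $[X(x),\Theta(y)]$ cancel, so both cosines can be pinned at once. For $D<1$ they are relevant, and perturbation theory in $g$ converges at short distances. The impurity fields have no Hamiltonian of their own and introduce no scale. The only length is then
\begin{equation}
\xi=(v/g)^{1/(2-D)}\sim b\,(c/c^*)^{(1-d)/(2-D)}\gg b .
\end{equation}
The energy density, measured from that of isolated impurities, must be ${\cal E}=-Cv/\xi^2$ with $C=C(s,K)>0$. The binding energy is
\begin{equation}
w\equiv-\frac{\partial{\cal E}}{\partial n}=\frac{2(1-s)}{2-D}\,\frac{Cvb}{\xi^2}\sim\Gamma\Big(\frac c{c^*}\Big)^{\frac{d-s}{2-D}}.
\label{w}
\end{equation}
At $K=1$ the exponent is $(1-s)/(3+s)$, and $D<1$ means $s<\sqrt2-1$. For any $K$, $D<1$ implies $s<1/2$ and $\nu<1$.

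Expanding the cosines gives modes of wave number $P$ with
\[
(\omega^2-M^2)(\omega^2-s^2M^2/K^2)=v^2P^2\omega^2,
\]
where $M\sim v/\xi$. The lower branch falls as $1/|P|$ and reaches the scale $w$ only at $|P|\sim1/b$. The lowest excitations therefore have wavelengths of order $b$, and must be treated on the lattice.

{\it Corrections -}
Choose a length $\ell$ with $b\ll\ell\ll\xi$, and eliminate the electron modes of shorter wavelength. The second order on-site terms give a constant and corrections that vanish in the dense limit. The intersite terms form an RKKY interaction of range $\ell$. Since $\|\mu_j^\pm\|=1$, its energy per impurity is at most of order $h^2a^{2d}\ell^{2-2d}/vb$ in {\it any} impurity state. Its ratio to $w$ is of order
\begin{equation}
(b/\xi)^{2-2D}\,(\ell/b)^{2-2d}.
\label{rkky}
\end{equation}
For $D<1$ this vanishes, provided $\ell/b$ grows slowly enough.

The remaining electron fields are smooth. By Eq.~(\ref{comm}) and its analogs, a matrix element that changes the short-wavelength Bethe quantum numbers contains a factor $b\,\partial_xO^\pm$. If the electrons stay in their ground state, it is smaller than $w$ by a factor $b/\xi$. If they are excited at a wave number $1/\xi<P<1/\ell$, the cost is $vP$. The second order shift is then of order $w(Pb)^3(P\xi)^{2D-2}\ll w$. To leading order, $H$ is therefore block diagonal in the quasiparticles of $H_X$.

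{\bf Heavy quasiparticles: }
We now find the energy of each block. The quasiparticles of $H_X$ are spinons and their bound states \cite{jkm,dn}. A spinon is a hole in the sea of Bethe roots. If its rapidity is $\lambda$, its momentum measured from the band center is $kb=\arctan\sinh\lambda$. The $p$-th bound state, $1\le p<1/\nu$, acts as two spinons at $\lambda\pm i\pi(1-p\nu)/2$.

{\it Displacement -}
On a ring of $N$ sites with spinons at $\lambda_\alpha$, the Bethe equations give the density of roots plus holes as
\begin{align}
\rho(\lambda)&=\frac{N}{2\pi\cosh\lambda}+\sum_\alpha R(\lambda-\lambda_\alpha),\label{rho}\\
R(\lambda)&=\int\frac{d\omega}{2\pi}\,\frac{e^{-i\omega\lambda}\,\sinh[\pi(\nu-1)\omega/2]}{2\sinh(\pi\nu\omega/2)\cosh(\pi\omega/2)}.\nonumber
\end{align}
The additional complex roots, which fix the spin labels, contribute tails that decay at least as fast as $e^{-|\lambda|/\nu}$.

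The two chiral fields live at $\lambda\to\pm\infty$. There the poles at $\omega=\mp i$ dominate, since $\nu<1$. At these poles the ratio of the two sinh factors is $-\cot(\pi\nu/2)$. Thus $\rho\simeq N_\pm e^{\mp\lambda}/\pi$, with
\begin{equation}
N_\pm=N-\sum_\alpha\delta^\pm_\alpha,\qquad
\delta^\pm_\alpha=m_\alpha\,e^{\pm\lambda_\alpha}\cot\frac{\pi\nu}2 .
\label{Npm}
\end{equation}
Here $m=1$ for a spinon, and adding the two constituents gives $m_p=2\sin(p\pi\nu/2)$ for a bound state.

Each chiral field is thus quantized as on a ring of $N_\pm$ sites. It passes through quasiparticle $\alpha$ without reflection and is advanced by $\delta_\alpha^\pm$ sites. Let $u_\pm(j)$ be the site index with these displacements removed. Under $H_X$, the field $V_\pm$ translates rigidly in $u_\pm$.

{\it Energy -}
Away from the quasiparticles the chain is locally in its ground state, so $\mu_j^\pm=AV_\pm(u_\pm)$ with the same $A$ as before. At a quasiparticle there might be an extra contact term proportional to $V_\pm$. This is excluded because $\sum_j\mu_j^\pm$ commutes with $H_X$. The field moves relative to the quasiparticle, so only its {\it uniform} integral over $u_\pm$ is time independent. Consequently
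\begin{equation}
\sum_jO^\pm(x_j)\mu_j^\pm\to A\int du_\pm\,O^\pm\big(x(u_\pm)\big)V_\pm(u_\pm).
\end{equation}

Smooth the steps in $u_\pm$ over a length between $b$ and $\xi$, and let $n_\pm(x)=du_\pm/dx$. A change of coordinate from $u_\pm$ to $x$ is a unitary transformation of that chiral field alone. For a field of weight $s$ it gives $V_\pm(u)\,du\to n_\pm^{1-s}V_\pm(x)\,dx$. It leaves $H_0$ unchanged, since $H_0$ contains no impurity operators. We recover Eq.~(\ref{eff}) with
\begin{equation}
g_\pm(x)=Aha^d\,n_\pm(x)^{1-s},\quad \int dx\,(n-n_\pm)=\sum_\alpha\delta_\alpha^\pm .
\end{equation}

A quasiparticle therefore acts on the electrons as the {\it removal} of $\delta^\pm$ impurities from the channel $\pm$. Reflection interchanges the two channels, so $\partial{\cal E}/\partial n_\pm=-w/2$. First order perturbation theory gives
\begin{equation}
E_\alpha=\frac w2(\delta_\alpha^++\delta_\alpha^-)=m_\alpha\,w\cot\frac{\pi\nu}{2}\,\cosh\lambda_\alpha .
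\label{energy}
\end{equation}
Higher orders, including the energy of interaction through the electrons, are smaller by powers of $b/\xi$.

For a spinon $\cosh\lambda=1/\cos kb$, with $|k|<\pi/2b$. This yields Eq.~(\ref{main}), and Eq.~(\ref{w}) then yields Eq.~(\ref{scaling}). For a bound state, adding the constituent momenta gives $\tan(kb/2)=2\sinh\lambda/m_p$, so
\begin{equation}
E_p(k)=m_p\Delta\sqrt{1+\tfrac14m_p^2\tan^2(kb/2)},
\label{bound}
\end{equation}
with $|k|<\pi/b$ measured from the band minimum. These expressions hold while $E\ll v/\xi$, which excludes only the immediate vicinity of the band edges.

{\it Ground state -}
Equation (\ref{rho}) is linear in the quasiparticle content, so Eq.~(\ref{Npm}) also holds at finite density. It gives $n_\pm\le n$ for every Bethe state. The ground state energy of Eq.~(\ref{eff}) is concave in $g_\pm$. It is also even in each coupling, because $\Phi_\pm$ can be shifted by $\pi$. Hence it can only rise when $n_\pm$ are lowered, down to $n_\pm=0$, where the chiral mode and its binding energy are lost. The sector without quasiparticles contains the ground state.

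{\bf Order parameters: }
Pinning $\Phi_\pm$ leaves two states, $(\Theta,X)=(0,0)$ and $(\pi,\pi)$. The ZKE order parameter is proportional to $\cos\Theta$, so it remains nonzero, with
\begin{equation}
|\langle\tau^x\rangle|\sim(a/\xi)^{s^2/2K}(b/\xi)^{s/2}.
\end{equation}
Integrating Eq.~(\ref{rho}) shows that a spinon changes $\sum_j\tau^z_j$ by $1-\int R\,d\lambda=1/2s$. By Eq.~(\ref{spin}) its physical spin is 1/2. It shifts $X$ by $\pi$, and therefore also $\Theta$, so it is a kink of the hidden order. The bound states have $S^z=0$. Thus $\Delta$ is the spin gap, and the threshold for $S^z=1$ is $2\Delta$.

The transformations leave the correlations of $\tau^z$ unchanged. At distances much less than $\xi$, the physical $\tau^z$ correlations are those of the ground state of $H_X$. In particular,
\[
\langle\tau_j^z\tau^z_{j+r}\rangle\simeq-\frac1{4\pi^2sr^2},\qquad \frac1s\ll r\ll\frac{\xi}{b}.
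\]

{\bf Solvable limits: }
There are four checks of the spectrum, none of which uses Eq.~(\ref{Npm}).

{\it The line $K=s$ -}
Here $O^\pm$ are themselves chiral, and Eq.~(\ref{eff}) splits into two sine-Gordon models, much as in the Kondo-Heisenberg chain \cite{kh}. Each pairs an electron mode of velocity $\pm v$ with an impurity mode at rest. In a frame moving at $\pm v/2$ it is Lorentz invariant, with light speed $v/2$. A soliton of rest energy $M_0$ obeys $E(E\mp vP)=M_0^2$, whose slow branch is $E\simeq M_0^2/v|P|$.

A sine-Gordon model with a cosine of dimension $2s$ and light speed $v_0$ has energy density $-M_0^2\tan(\pi\nu/2)/4v_0$ \cite{sg}. Since $M_0^2\propto g^{1/(1-s)}\propto n$, the two models together give $w=M_0^2b\tan(\pi\nu/2)/v$. Hence $E\simeq w\cot(\pi\nu/2)/b|P|$. This is Eq.~(\ref{main}) near the band edge, including its prefactor, for all $s<1/2$.

{\it Small $s$ -}
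A kink now covers about $1/s$ sites, and the impurities may be treated as classical unit vectors ${\bf e}$. With the electrons rigid, their energy is $-w\sum_je^x_j\cos X_j$, where $\partial_xX=\pi se^z/b$. Take
\[
{\bf e}=(\cos X,\ \sin X\sin\eta,\ \sin X\cos\eta),
\]
with $\eta$ constant and $X$ running from $0$ to $\pi$. The excess energy is
\[
\frac wb\int dx\,\sin^2X=\frac{2w}{\pi s\cos\eta}.
\]
Varying the energy, including the dependence of $X$ on $e^z$, gives the local field $w(\cos X,\,0,\,\sin X/\cos\eta)$. Its component perpendicular to ${\bf e}$ is normal to the circle traced by ${\bf e}$ and has magnitude $w\sin X\tan\eta$. The spins precess at twice this rate, which is proportional to $\partial_xX$. The profile therefore translates rigidly, with speed $2wb\sin\eta/\pi s\cos^2\eta=b\,dE/d\eta$. Thus $\eta=kb$, and we recover the {\it whole} band (\ref{main}) as $s\to0$.

{\it The free-fermion point -}
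At $K=s=1/2$, on the boundary $D=1$, the impurities are fermion levels coupled to $t[(-1)^j\psi_R+\psi_L]$ \cite{bortolin}. Summing the second order level shift over reciprocal lattice vectors gives
\[
\frac{t^2}{2v}\Big[\cot\frac{kb}2+\tan\frac{kb}2\Big]=\frac{t^2}{v\sin kb}.
\]
This is the band shape (\ref{main}) with a shifted origin of $k$.

{\it The Toulouse line -}
At $s=0$ each $\tau^x_j$ in Eq.~(\ref{zkeform}) is conserved. Reversing $p$ of them changes the coupling as would the removal of $2p$ impurities, and costs $2pw$. This is the $s\to0$ limit of Eq.~(\ref{bound}).

{\bf Crossover to the Toulouse limit: }
For free electrons at $s=0$, the uniform state is a sine-Gordon model with a cosine of dimension 1/2 and soliton energy $\Delta_s$. Its energy density is $-\Delta_s^2/4\sqrt3\,v\propto n^{4/3}$ \cite{sg}, so $w=\Delta_s^2b/3\sqrt3\,v$. Even on the Toulouse line, then, there is a flat band of spinless excitations at $2w\ll\Delta_s$.

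For $|s|\ln(\xi/b)\ll1$ the fluctuations of $\Theta$ and $\chi$ are small, and $w$ keeps this value. Equation (\ref{main}) gives
\begin{equation}
\Delta=\frac{2}{3\sqrt3\,\pi}\,\frac{\Delta_s^2\,b}{|s|\,v},\qquad \frac b\xi\ll|s|\ll\frac1{\ln(\xi/b)} .
\end{equation}
This reaches $\Delta_s$ when the kink width $b/|s|$ reaches $\xi$, that is, at $|s|\sim(c^*/c)^{1/3}$. A gap does protect the ZKE state against small $s$. However, the relevant gap is $2w$, and the longitudinal exchange mixes spin into the flat band at that energy.

{\bf Range of validity: }
Equations (\ref{string}) and (\ref{comm}) are operator identities. The remaining steps rest on bosonization, the standard classification of XXZ Bethe states, and power counting in $b/\xi$. They give asymptotically exact results in the usual sense of those methods, not a mathematically rigorous theorem.

We have not computed the constant $C$ for general $s$ and $K$; it cancels from $\Delta/w$ and from the band shapes. Any backscattering must generate an exchange small compared with $\Delta$. For $D>1$ the RKKY estimate (\ref{rkky}) is no longer small, so the isotropic weak-coupling lattice is outside the scope of this solution.

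\begin{thebibliography}{99}

\bibitem{zke} O. Zachar, S. A. Kivelson, and V. J. Emery, Phys. Rev. Lett. {\bf 77}, 1342 (1996); cond-mat/9508109.

\bibitem{cz} D. L. Cox and A. Zawadowski, Adv. Phys. {\bf 47}, 599 (1998).

\bibitem{zachar} O. Zachar, Phys. Rev. B {\bf 63}, 205104 (2001).

\bibitem{novais} E. Novais, E. Miranda, A. H. Castro Neto, and G. G. Cabrera, Phys. Rev. B {\bf 66}, 174409 (2002).

\bibitem{bortolin} T. Bortolin, C. J. Bolech, N. Shah, and A. Iucci, arXiv:2512.19844.

\bibitem{variants} I. N. Karnaukhov, Sov. Phys. JETP {\bf 73}, 136 (1991); see also {\it Exact solution of a Kondo lattice model}, cond-mat/9911050.

\bibitem{ge} Y. Ge and Y. Komijani, arXiv:2201.06681.

\bibitem{qgroup} V. Pasquier and H. Saleur, Nucl. Phys. B {\bf 330}, 523 (1990); B. Davies, O. Foda, M. Jimbo, T. Miwa, and A. Nakayashiki, Commun. Math. Phys. {\bf 151}, 89 (1993). Combinations of these generators also occur as conserved charges of open chains: P. Baseilhac and K. Koizumi, hep-th/0703106.

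\bibitem{fls} P. Fendley, F. Lesage, and H. Saleur, J. Stat. Phys. {\bf 85}, 211 (1996).

\bibitem{lp} A. Luther and I. Peschel, Phys. Rev. B {\bf 12}, 3908 (1975); F. D. M. Haldane, Phys. Rev. Lett. {\bf 45}, 1358 (1980).

\bibitem{jkm} J. D. Johnson, S. Krinsky, and B. M. McCoy, Phys. Rev. A {\bf 8}, 2526 (1973).

\bibitem{dn} A. Doikou and R. I. Nepomechie, hep-th/9903066.

\bibitem{kh} A. E. Sikkema, I. Affleck, and S. R. White, Phys. Rev. Lett. {\bf 79}, 929 (1997); O. Zachar and A. M. Tsvelik, Phys. Rev. B {\bf 64}, 033103 (2001).

\bibitem{sg} C. Destri and H. J. de Vega, Nucl. Phys. B {\bf 358}, 251 (1991); Al. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 10}, 1125 (1995).

\end{thebibliography}

\end{document}
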